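\documentclass[12pt,a4paper]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{twr}{Theorem}[section]
\newtheorem{lem}[twr]{Lemma}
\newtheorem{cor}[twr]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[twr]{Remark}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\tr}{Tr}

\newcommand\R{\mathbb{R}}
\newcommand\B{\mathbb{B}}
\newcommand\CC{\mathcal{C}}
\newcommand\CP{\mathcal{P}}
\newcommand\CS{\mathcal{S}}
\newcommand\CW{\mathcal{W}}

\begin{document}

\title{On the Symmetric Convex Bodies Farthest From the Euclidean Ball: A Short Proof in Dimension Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every symmetric convex body in $\R^n$ lies within Banach-Mazur distance $\sqrt{n}$ of the Euclidean ball. Grundbacher and Kobos proved that for $n \leq 3$ only parallelotopes and cross-polytopes attain this bound. Their proof uses Ader's characterization of distance ellipsoids and Kirchberger's theorem. We give a self-contained proof that needs neither of these results, nor the John Ellipsoid Theorem. Maximizing one determinant yields the bound together with a decomposition of the identity in the equality case, and the classification then comes down to the fact that a sum of three signs is not zero. In an independent second part, we also shorten the proofs of Ader's characterization, of Maurey's theorem on distance ellipsoids, and of the two planar theorems of Grundbacher and Kobos.
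\end{abstract}

\section{Introduction}

Throughout, a \emph{convex body} is a compact convex set $K \subseteq \R^n$ with interior points. We consider only \emph{symmetric} convex bodies and always place the center at the origin, so that $K = -K$. Such a body is the unit ball of a norm $\|\cdot\|_K$. We write $\|\cdot\|$ for the Euclidean norm and $\B^n$ for its unit ball. The \emph{Banach-Mazur distance} of two symmetric convex bodies is
$$ d_{BM}(K,L) = \min \{ \rho \geq 1 : T(L) \subseteq K \subseteq \rho\, T(L) \text{ for some } T \in GL_n(\R) \}. $$
It is unchanged if both bodies are replaced by their \emph{polars}, where $K^\circ = \{ v \in \R^n : |\langle x, v \rangle| \leq 1 \text{ for all } x \in K \}$. We say that $K$ is in \emph{distance position} if $\B^n \subseteq K \subseteq d\B^n$ with $d = d_{BM}(K,\B^n)$. Every $K$ has a linear image in this position, and if $K$ is in distance position, then so is $dK^\circ$.

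John \cite{john} proved that $d_{BM}(K,\B^n) \leq \sqrt{n}$. The cube $\CP^n = [-1,1]^n$ and the cross-polytope $\CC^n = (\CP^n)^\circ$ attain this value, and for $n \geq 4$ many other bodies do (see \cite{leichtweiss} and \cite[Remark~2.5]{gk}). Our subject is the classification in the remaining dimensions, due to Grundbacher and Kobos \cite[Theorem~2.4]{gk}.

\begin{twr}
\label{thm:main}
For $n \leq 3$, a symmetric convex body $K \subseteq \R^n$ satisfies $d_{BM}(K,\B^n) = \sqrt{n}$ if and only if it is a linear image of $\CP^n$ or of $\CC^n$.
\end{twr}

We recall the history briefly, following \cite{gk}. The planar case goes back to John \cite{johninert} and Behrend \cite{behrend}. Ader \cite{ader} asserted the three-dimensional case in 1938 without giving the details. It was later known to specialists in connection with an unpublished theorem of Maurey (see \cite{att}), but the only written proof we know of is the one in \cite{gk}. For subsequent developments, see \cite{gk2} and the survey \cite{ls}.

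The proof in \cite{gk} has five steps. A perturbation and a passage to the limit give Ader's non-separation condition on the contact points. Separation in the space of symmetric matrices turns this into two decompositions of one unknown matrix. Kirchberger's theorem bounds their total length by seven when $n=3$. The equality case of a Cauchy-Schwarz inequality identifies the matrix as a multiple of the identity. Finally, the possible lengths are examined.

In Section~\ref{sec:main}, we obtain the decompositions of the identity directly. For $K$ in distance position, we maximize $\det(I_n + A)$ over the convex combinations $A$ of the matrices $xx^T$ with $x \in K$. The maximizer defines an ellipsoid inside $K$, and comparing it with $\B^n$ gives
$$ d^2 \leq \frac{n + d^2}{2}, \quad \text{with equality only if } A = I_n. $$
This replaces the first, second and fourth steps. The third step is not needed, because a decomposition with at least $2^{n-1}$ terms determines $K$ at once. The one remaining case is excluded by parity.

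The first-order condition for such a determinant is the one used by Kiefer and Wolfowitz \cite{kw} in the theory of optimal designs, and adding a fixed matrix is customary in the Bayesian version of that theory \cite{cv}. Friedland, Naor and Youssef \cite{fny} recently maximized a determinant over a sum of two sets of matrices to estimate the distance to the cross-polytope. Our contribution is the observation that, when the fixed matrix comes from a distance ellipsoid, the maximizer detects the equality case of John's bound. The resulting relations \eqref{eq:identity} and \eqref{eq:signs} already occur in \cite{gk}, as does the idea of finding contact points among the vertices of a circumscribed cube.

The proof of Theorem~\ref{thm:main} is entirely contained in Section~\ref{sec:main}. The rest of the paper gives shorter proofs of the other theorems of \cite{gk}. Section~\ref{sec:ader} treats Ader's characterization and Maurey's theorem, Section~\ref{sec:stab} the stability of the parallelogram, and Section~\ref{sec:1sym} planar $1$-symmetric bodies. We write $\bd$, $\conv$ and $\tr$ for the boundary, the convex hull and the trace, and $I_n$ for the identity matrix.

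\section{The Maximal Distance to the Euclidean Ball}
\label{sec:main}

We start with a lemma that is valid in every dimension.

\begin{lem}
\label{lem:det}
Let $K \subseteq \R^n$ be a symmetric convex body in distance position and let $d = d_{BM}(K,\B^n)$. Then $d \leq \sqrt{n}$. If $d = \sqrt{n}$, then $I_n$ belongs to the set
$$ \CS = \conv \{ xx^T : x \in K \}. $$
\end{lem}

\begin{proof}
The set $\CS$ is compact and consists of positive semidefinite matrices of trace at most $d^2$. Choose $A \in \CS$ maximizing $\det(I_n + A)$, and put
$$ G = \frac{I_n + A}{2}, \qquad E = G^{1/2}(\B^n). $$
Every $v \in K^\circ$ satisfies $\|v\| \leq 1$ and $\langle v, Av \rangle \leq 1$. Hence $\max_{x \in E} \langle x, v \rangle^2 = \langle v, Gv \rangle \leq 1$, which shows that $E \subseteq K$.

Let $x \in K$. Since $\CS$ is convex, the function $t \mapsto \log\det(I_n + A + t(xx^T - A))$ on $[0,1]$ is largest at $t = 0$. Its derivative there, $\frac12 \tr(G^{-1}(xx^T - A))$, is thus not positive. In other words,
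$$ \|x\|_E^2 = \langle x, G^{-1}x \rangle \leq \tr(G^{-1}A). $$
By the definition of the distance, $d^2 \leq \tr(G^{-1}A)$. In terms of the eigenvalues $a_1, \ldots, a_n \geq 0$ of $A$, the inequality $4a_i \leq (1+a_i)^2$ now gives
$$ d^2 \leq \sum_{i=1}^n \frac{2a_i}{1+a_i} \leq \sum_{i=1}^n \frac{1+a_i}{2} \leq \frac{n + d^2}{2}. $$
Thus $d^2 \leq n$. If $d^2 = n$, then equality holds throughout, so every $a_i$ equals $1$ and $A = I_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $d_{BM}(K,\B^n) = \sqrt{n}$ and put $K$ in distance position. Lemma~\ref{lem:det}, applied to $K$ and to $\sqrt{n}K^\circ$, gives points $y^i \in K$, $z^j \in K^\circ$ and positive weights with $\sum_i \lambda_i = \sum_j \mu_j = 1$ such that
\begin{equation}
\label{eq:identity}
I_n = \sum_{i=1}^N \lambda_i\, y^i (y^i)^T = n \sum_{j=1}^M \mu_j\, z^j (z^j)^T.
\end{equation}
After merging terms, no two of the $y^i$ agree up to sign, and the same holds for the $z^j$. Each family spans $\R^n$, so $N, M \geq n$. We have $\|y^i\| \leq \sqrt{n}$ and $\|z^j\| \leq 1$, and taking traces in \eqref{eq:identity} shows that all of these are equalities. Consequently, $\sum_i \lambda_i \langle y^i, z^j \rangle^2 = \|z^j\|^2 = 1$ for each $j$. Since $|\langle y^i, z^j \rangle| \leq 1$, it follows that
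\begin{equation}
\label{eq:signs}
\langle y^i, z^j \rangle = \pm 1 \quad \text{for all } i, j.
\end{equation}

Assume first that $N \geq 2^{n-1}$. Number the $z^j$ so that $z^1, \ldots, z^n$ are linearly independent. The parallelotope
$$ P = \{ x \in \R^n : |\langle x, z^j \rangle| \leq 1 \text{ for } j = 1, \ldots, n \} $$
contains $K$. By \eqref{eq:signs}, the $2N \geq 2^n$ distinct points $\pm y^i \in K$ are vertices of $P$. They are therefore all of its vertices, and $K = P$. In the same way, if $M \geq 2^{n-1}$, then $K^\circ$ is a parallelotope and $K$ is a linear image of $\CC^n$.

Otherwise $n \leq N, M < 2^{n-1}$, which for $n \leq 3$ means $n = N = M = 3$. A square matrix $T$ with $TT^T = I_3$ has orthonormal columns. By \eqref{eq:identity}, this applies to the matrix with columns $\sqrt{\lambda_i}\, y^i$ and to the one with columns $\sqrt{3\mu_j}\, z^j$. So the $y^i$ are pairwise orthogonal, and the unit vectors $z^j$ form an orthonormal basis. But then
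$$ 0 = \langle y^1, y^2 \rangle = \sum_{j=1}^3 \langle y^1, z^j \rangle \langle y^2, z^j \rangle = \pm 1 \pm 1 \pm 1, $$
which is impossible.

The converse is classical. If $E$ is a centered ellipsoid with $E \subseteq \CP^n \subseteq \rho E$ and $e^1, \ldots, e^n$ is the standard basis, then
$$ \rho^2 \geq 2^{-n} \sum_{\sigma \in \{-1,1\}^n} \|\sigma\|_E^2 = \sum_{j=1}^n \|e^j\|_E^2 \geq n. $$
Hence $d_{BM}(\CP^n,\B^n) = \sqrt{n}$, and the same holds for $\CC^n$ by polarity.
\end{proof}

\begin{remark}
The parity argument says that there is no Hadamard matrix of order three. There is one of order four, and its rows satisfy $\frac14 \sum_i \|y^i\|_E^2 = \sum_j \|e^j\|_E^2$ for every centered ellipsoid $E$. As above, every symmetric convex body that lies in $\CP^4$ and contains these four rows is at distance $2$ from $\B^4$. This recovers the known failure of the theorem for $n = 4$.
\end{remark}

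\section{Ader's Characterization and Maurey's Theorem}
\label{sec:ader}

Although Theorem~\ref{thm:main} no longer depends on it, Ader's characterization is of interest in itself. We prove it in the form given in \cite[Theorem~1.2]{gk}. The underlying idea is still Ader's. We save the limiting argument by perturbing a quadratic form instead of a linear map, as Gruber and Schuster \cite{gs} do for John's theorem. What remains is the usual optimality argument of Chebyshev approximation. This connection was pointed out in the planar case by Babev, Ivanov and Nikolov \cite{bin}.

\begin{twr}
\label{thm:ader}
Suppose that a symmetric convex body $K$ satisfies $r\B^n \subseteq K \subseteq R\B^n$ with $R \geq r > 0$. Put $Y = \bd(K) \cap \bd(R\B^n)$ and $Z = \bd(K) \cap \bd(r\B^n)$. Each of the following conditions implies the others:
\begin{enumerate}[(i)]
\item $d_{BM}(K,\B^n) = R/r$.
\item For each quadratic form $q$ there are $y \in Y$ and $z \in Z$ with $q(y/R) \geq q(z/r)$.
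\item For some $N, M \geq 1$, points $y^i \in Y$, $z^j \in Z$ and weights $\lambda_i, \mu_j > 0$,
$$ \sum_{i=1}^N \lambda_i\, y^i (y^i)^T = \sum_{j=1}^M \mu_j\, z^j (z^j)^T. $$
\end{enumerate}
The weights in (iii) always satisfy $R^2 \sum_i \lambda_i = r^2 \sum_j \mu_j$, and one can arrange that $N + M \leq \frac{n(n+1)}{2} + 1$.
\end{twr}

\begin{proof}
Centered ellipsoids are the sublevel sets of positive definite quadratic forms. Thus, (i) fails exactly when some quadratic form $q$ satisfies
\begin{equation}
\label{eq:better}
r^2 < q(x) < R^2 \quad \text{for all } x \in \bd(K).
\end{equation}
Such a form violates (ii), so (ii) implies (i). Next, (iii) says that
\begin{equation}
\label{eq:forms}
\sum_{i=1}^N \lambda_i\, q(y^i) = \sum_{j=1}^M \mu_j\, q(z^j) \quad \text{for every quadratic form } q.
\end{equation}
The choice $q = \|\cdot\|^2$ gives $R^2 \sum_i \lambda_i = r^2 \sum_j \mu_j$. After division by this number, \eqref{eq:forms} equates an average of the $q(y^i/R)$ with an average of the $q(z^j/r)$. So (iii) implies (ii).

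Assume (i). Then $\CW = \{ yy^T : y \in Y \} \cup \{ -zz^T : z \in Z \}$ is a non-empty compact set. If $0 \notin \conv(\CW)$, then separation yields a quadratic form $p$ that is negative on $Y$ and positive on $Z$. Let $q = \|\cdot\|^2 + tp$ with $t > 0$. On the compact part of $\bd(K)$ where $p \geq 0$ we have $\|x\| < R$, so $q < R^2$ there for small $t$. On the rest of $\bd(K)$ we have $q(x) < \|x\|^2 \leq R^2$. Likewise $q > r^2$ on $\bd(K)$ for small $t$. This is \eqref{eq:better}, contrary to (i).

Hence $0 \in \conv(\CW)$. By Carath\'eodory's theorem in the space of symmetric matrices, $0$ is a convex combination of at most $\frac{n(n+1)}{2} + 1$ elements of $\CW$. The trace shows that elements of both kinds occur, and (iii) follows.
\end{proof}

If $K$ is in distance position, so that $r=1$ and $R=d$, then $Z \subseteq K^\circ$. Indeed, a hyperplane supporting $K$ at $z \in Z$ also supports $\B^n$, so its equation is $\langle \cdot, z \rangle = 1$.

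We next deduce Maurey's theorem \cite[Theorem~2.6]{gk} without the means of ellipsoids and the induction used there. The first paragraph of the proof is the argument of \cite[Lemma~2.9]{gk}. By a \emph{pair of distance ellipsoids} of $K$ we mean ellipsoids $E_1 \subseteq K \subseteq E_2$, with arbitrary centers, such that $E_2$ is a translate of $d_{BM}(K,\B^n) E_1$.

\begin{cor}
Every symmetric convex body $K \subseteq \R^n$ has a section $K \cap U$ by a linear subspace that has exactly one pair of distance ellipsoids and satisfies $d_{BM}(K \cap U, \B^n \cap U) = d_{BM}(K,\B^n)$.
\end{cor}

\begin{proof}
Put $K$ in distance position and take a decomposition as in (iii). The $y^i$ and the $z^j$ span the same subspace $U$, namely the range of the matrix in (iii). By Theorem~\ref{thm:ader} applied in $U$, the section $K \cap U$ has the same distance $d$ to the ball as $K$. We may therefore assume that $U = \R^n$.

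Let $E + w \subseteq K \subseteq dE + v$, where $E$ is a centered ellipsoid and $\|x\|_E^2 = \langle x, Sx \rangle$ with $S$ symmetric. Symmetry and convexity give $E \subseteq K \subseteq dE$. By \eqref{eq:forms},
$$ \sum_j \mu_j \leq \sum_j \mu_j \|z^j\|_E^2 = \sum_i \lambda_i \|y^i\|_E^2 \leq d^2 \sum_i \lambda_i = \sum_j \mu_j, $$
so every $z^j$ lies on $\bd(E)$. The hyperplane $\langle \cdot, z^j \rangle = 1$ supports $K$ at $z^j$, so it is the tangent hyperplane $\langle \cdot, Sz^j \rangle = 1$ of $E$. Thus $Sz^j = z^j$ for all $j$, and $E = \B^n$. Now $w \pm z^j \in K$ gives $\langle w, z^j \rangle = 0$ for all $j$, so $w = 0$. Finally, $\|v \pm y^1\| \leq d = \|y^1\|$ gives $v = 0$.
\end{proof}

\section{Stability of the Parallelogram}
\label{sec:stab}

The stability estimate \cite[Theorem~1.3]{gk} was obtained from the John ellipse and several polynomial inequalities. It follows more quickly from the fact that, in distance position, inner and outer contact points alternate. This alternation is known (see \cite{ader} and \cite[Theorem~1]{bin}), but we include its short derivation.

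\begin{lem}
\label{lem:angles}
If $K \subseteq \R^2$ is a symmetric convex body with $d = d_{BM}(K,\B^2) > 2/\sqrt{3}$, then
$$ d_{BM}(K,\CP^2) \leq \left( 3 - \frac{4}{d^2} \right)^{-1}. $$
\end{lem}

\begin{proof}
Put $K$ in distance position and take a decomposition as in Theorem~\ref{thm:ader} with $N + M \leq 4$. The two families have the same span, and no $y^i$ is parallel to a $z^j$ because $d > 1$. So $N = M = 2$ and both families are bases. Write $z^j = \alpha_j y^1 + \beta_j y^2$, where $\alpha_j \beta_j \neq 0$. Applying \eqref{eq:forms} to the form $\alpha y^1 + \beta y^2 \mapsto \alpha\beta$ gives $\mu_1 \alpha_1 \beta_1 + \mu_2 \alpha_2 \beta_2 = 0$. Hence the four points $\pm y^i$ and the four points $\pm z^j$ alternate around the origin.

The angle $\gamma$ between two neighbors $y, z$ satisfies $d \cos\gamma = \langle y, z \rangle \leq 1$, so $\gamma \geq \theta := \arccos(1/d)$. Any four consecutive angles add up to $\pi$. Therefore $\gamma \leq \pi - 3\theta$, and
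$$ \langle y, z \rangle \geq -d \cos 3\theta = 3 - \frac{4}{d^2} =: \kappa > 0. $$
Each $x \in K$ can be written as $ay + by'$ with $a, b \geq 0$, $y = \pm y^1$ and $y' = \pm y^2$. The common neighbor $z$ of $y$ and $y'$ gives $\kappa(a+b) \leq \langle x, z \rangle \leq 1$. So the parallelogram $Q = \conv\{\pm y^1, \pm y^2\}$ satisfies $Q \subseteq K \subseteq \kappa^{-1}Q$.
\end{proof}

\begin{twr}
For $\varepsilon > 0$ and a symmetric convex body $K \subseteq \R^2$, the inequality $d_{BM}(K,\B^2) \geq \sqrt{2} - \varepsilon$ implies $d_{BM}(K,\CP^2) < 1 + 5\sqrt{2}\,\varepsilon$.
\end{twr}

\begin{proof}
Let $d = d_{BM}(K,\B^2)$ and $s = 2 - \sqrt{2}d$, so that $0 \leq s \leq \sqrt{2}\,\varepsilon$. If $s > \frac16$, the triangle inequality gives $d_{BM}(K,\CP^2) \leq \sqrt{2}d = 2 - s < 1 + 5s$. If $s \leq \frac16$, then $d^2 \geq 2 - 2s > \frac43$, and Lemma~\ref{lem:angles} gives
$$ d_{BM}(K,\CP^2) \leq 1 + \frac{2s}{1-3s} \leq 1 + 4s < 1 + 5\sqrt{2}\,\varepsilon. $$
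Both cases yield the claim.
\end{proof}

For $\varepsilon \to 0$, the last display gives the better bound $1 + 2\sqrt{2}\,\varepsilon + O(\varepsilon^2)$.

\section{Planar \texorpdfstring{$1$}{1}-Symmetric Convex Bodies}
\label{sec:1sym}

A convex body is \emph{$1$-symmetric} if it is invariant under permutations and sign changes of the coordinates. We finish with \cite[Theorem~1.4]{gk}. In the first half of the proof, monotonicity replaces the computations of \cite[Lemmas~4.1 and~4.2]{gk}. The second half condenses \cite[Lemma~4.3]{gk} and uses the same inscribed squares. Let $\varphi$ denote the rotation of $\R^2$ by $45^\circ$.

\begin{twr}
Any two $1$-symmetric convex bodies $K, L \subseteq \R^2$ satisfy $d_{BM}(K,L) \leq \sqrt{2}$. The bound is attained exactly when, possibly after interchanging the bodies, $L$ is a square and
\begin{equation}
\label{eq:cond}
\|x\|_K \|x\|_{\varphi(K^\circ)} \geq \|x\|^2 \quad \text{for all } x \in \R^2.
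\end{equation}
\end{twr}

\begin{proof}
Replacing $K$ by a dilate of $K$ or of $\varphi(K)$, we can arrange that $\|(1,0)\|_K = 1$ and $\|(1,1)\|_K \leq \sqrt{2}$. The function $f_K(s) = \|(1,s)\|_K$ is even and convex, so on $[0,1]$ it is non-decreasing with values in $[1,\sqrt{2}]$. Normalize $L$ in the same way. By $1$-symmetry, the ratio $\|\cdot\|_K / \|\cdot\|_L$ has the same range as $f_K/f_L$ on $[0,1]$. Let the latter be smallest at $s$ and largest at $t$. Interchanging $K$ and $L$ if necessary, we have $s \leq t$, and so
$$ d_{BM}(K,L) \leq \frac{f_K(t)}{f_K(s)} \cdot \frac{f_L(s)}{f_L(t)} \leq \sqrt{2} \cdot 1. $$
If $d_{BM}(K,L) = \sqrt{2}$, then $f_K(s) = 1$, $f_K(t) = \sqrt{2}$ and $f_L(s) = f_L(t)$. By convexity, $f_K$ increases strictly beyond $t$, so $s < t = 1$. The convex non-decreasing function $f_L$ is then constant on $[0,1]$, which means that $L$ is a square.

It remains to show that an arbitrary $1$-symmetric $K$ satisfies $d_{BM}(K,\CP^2) \geq \sqrt{2}$ if and only if \eqref{eq:cond} holds. The rotation $J = \varphi^2$ preserves $K$ and $K^\circ$. For $x \in \bd(K)$, put
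$$ u^\pm = \frac{x \pm Jx}{\|x\|^2} = \frac{\sqrt{2}\,\varphi^{\pm 1}(x)}{\|x\|^2}, \qquad \rho(x) = \|u^\pm\|_{K^\circ} = \frac{\sqrt{2}\,\|x\|_{\varphi(K^\circ)}}{\|x\|^2}. $$
For $p = \alpha x + \beta Jx$ we have $\langle p, u^\pm \rangle = \alpha \pm \beta$. The square $Q_x = \conv\{\pm x, \pm Jx\}$ is therefore defined by $|\langle \cdot, u^\pm \rangle| \leq 1$, and $Q_x \subseteq K \subseteq \rho(x) Q_x$.

Conversely, let $Q \subseteq K \subseteq \tau Q$ for a parallelogram $Q = \conv\{\pm x, \pm p\}$. Enlarging $Q$, we may assume that $x \in \bd(K)$. With $p = \alpha x + \beta Jx$, the triangle inequality gives $\bigl| |\alpha| - |\beta| \bigr| \leq \|p\|_K \leq 1$. So one of $u^\pm$ lies in $Q^\circ$, whence $\rho(x) \leq \tau$. We conclude that
$$ d_{BM}(K,\CP^2) = \min_{x \in \bd(K)} \rho(x). $$
By homogeneity, this minimum is at least $\sqrt{2}$ exactly when \eqref{eq:cond} holds.
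\end{proof}

\end{document}
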